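\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{AS}{Assumption (S)}
\newtheorem*{AL}{Assumption (L)}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\def\V{{\mathcal V}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\Zq{{\mathbb Z}_q}

\title[Closed-loop games on sparse graphs]{The large population limit of closed-loop stochastic differential games on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the convergence problem for closed-loop stochastic differential games on graphs of bounded degree. The data are bounded, measurable and path-dependent, with no monotonicity, convexity or smallness condition. When the graphs converge locally, every limit point of approximate Nash equilibria is an equilibrium of a game on the limit graph, and such equilibria exist. For Lipschitz drifts, the converse holds for all games if and only if the limit graph is amenable, in the sense of hyperfiniteness. On every other unimodular graph, including regular trees of degree at least three, we construct an equilibrium whose expected reward cannot be approached by any strategies on any finite graphs.
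\end{abstract}

\maketitle

\section{Introduction}
The theory of mean field games \cite{lasrylions,hmc} describes large stochastic differential games in which each player interacts weakly with all of the others. Its justification is the \emph{convergence problem}: to show that Nash equilibria of the finite games approach equilibria of the limit model, and that the limit model has no other equilibria. This is hardest for closed-loop controls, since a deviation then provokes a reaction from the whole population. Convergence was proven by Cardaliaguet, Delarue, Lasry and Lions \cite{cdll} when the master equation has a smooth solution, and by Lacker \cite{lacker} without monotonicity or uniqueness. In many applications, however, a player interacts strongly with a few neighbors in a network. Nothing averages out, and the natural limit is a game on an infinite graph.

The finite games considered here have the following form. The players are the vertices of a graph, and the state of player $v$ solves
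\begin{equation}\label{introSDE}
dX^v_t=b_v(t,X,\alpha^v_t)\,dt+dW^v_t,\qquad X^v_0=0,
\end{equation}
with independent Wiener processes $W^v$. Player $v$ maximizes
\begin{equation}\label{introJ}
\E\left[\int_0^Tf_v(t,X,\alpha^v_t)\,dt+g_v(X)\right].
\end{equation}
The functions $b_v,f_v,g_v$ involve only the states within a fixed distance of $v$, but $\alpha^v_t$ may depend on the past of every state in the graph. If the graphs converge locally in the sense of \cite{benjaminischramm}, three questions arise:
\begin{enumerate}
\item What is an equilibrium on the limit graph, and does one exist?
\item Are all limit points of approximate Nash equilibria of this form?
\item Is every equilibrium on the limit graph such a limit?
\end{enumerate}

Two lines of research bear on these questions. For uncontrolled diffusions, local convergence of the graphs implies local convergence of the dynamics; see Oliveira, Reis and Stolerman \cite{ors} and Lacker, Ramanan and Wu \cite{lrw}. For games, the closest work is that of Lacker and Soret \cite{lackersoret}, who solve a linear-quadratic model on transitive graphs, compute its limits, and point out the lack of a general theory for the sparse regime. Other linear-quadratic models are treated in \cite{ffi,hlz,cirantredaelli}, and Neuman and Tuschmann \cite{neumantuschmann} prove convergence under a contraction condition. To our knowledge, the three questions have not been answered for general closed-loop games.

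We answer the first two without any continuity in the state variables (Theorems \ref{th:existence} and \ref{th:limit}). The answer to the third depends on the geometry. For Lipschitz drifts it is positive when the limit graph is hyperfinite (Theorem \ref{th:converse}). It is negative for \emph{every} other limit graph, even if the approximating graphs may be chosen freely (Theorem \ref{th:spurious}). Approximate equilibrium is understood throughout in the sense of small average regret.

We use the weak formulation of stochastic differential games, as in \cite{hlp,possamaitangpi}. On an infinite graph the law of the states need not have a density with respect to Wiener measure. Two things survive. The law of finitely many states has a density bounded in $L^2$; following Carmona and Lacker \cite{carmonalacker}, we use such bounds in place of continuity. A deviation by one player is also an equivalent change of measure, and this change of measure accounts for the reactions of everyone else. The Nash property then reduces to inequalities which are local and linear in the law, and which pass to the limit. The compactification uses the martingale measures of El Karoui and M\'el\'eard \cite{elkarouimeleard}. As in \cite{hrr,lacker}, additional public randomness may appear in the limit.

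The negative result rests on a phenomenon discovered by Ornstein and Weiss \cite{ornsteinweiss}: on a nonamenable graph, a local rule may decode more independent symbols per vertex than are stored. Bartholdi \cite{bartholdi} obtained linear rules of this kind on all nonamenable groups. We use random linear rules, together with a counting argument on finite graphs of the type behind sofic entropy \cite{bowen}.

Section \ref{se:applications} introduces two models. Section \ref{se:limitgame} constructs the game on the limit graph, and Section \ref{se:finite} states the convergence theorems. The assumptions are discussed in Section \ref{se:discussion}, and Section \ref{se:revisited} returns to the models. Sections \ref{se:limitproof}--\ref{se:spuriousproof} contain the proofs.

\section{Applications}\label{se:applications}
\subsection{Interbank lending}
Consider a network variant of the model of \cite{cfs}. The log-reserve of bank $v$ follows
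\[
dX^v_t=\Big(\alpha^v_t+\sum_{u\sim v}\phi(X^u_t-X^v_t)\Big)dt+dW^v_t,\qquad \alpha^v_t\in[-1,1],
\]
where $\phi$ is bounded and Lipschitz. A bank is in distress once its log-reserve has reached $-1$. Each bank pays $\int_0^T|\alpha^v_t|^2dt$, plus a penalty depending on how many of its counterparties are in distress at time $T$ and on whether it is in distress itself. The penalty is discontinuous and path-dependent.

\subsection{Local tournaments}
Firm $v$ exerts effort $\alpha^v_t\in\{0,1\}$ at a constant cost per unit time, and $dX^v_t=\alpha^v_tdt+dW^v_t$. At time $T$ it receives a prize depending on the rank of $X^v_T$ among its neighbors. Here the control space is not convex, and the maximizer of the Hamiltonian is discontinuous.

\section{Games on unimodular graphs}\label{se:limitgame}
\subsection{Graphs}
All graphs are simple, with degrees at most a fixed $\Delta$. We write $B_r(v)$ for the induced ball of radius $r$ rooted at $v$. It has at most $N_r:=1+\Delta+\dots+\Delta^r$ vertices. For a Polish space $E$, let $\G_*[E]$ be the space of isomorphism classes of connected rooted graphs with vertex marks in $E$, with the local topology. A random marked graph $(G,o)$ is \emph{unimodular} if it satisfies the mass transport principle
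\begin{equation}\label{mtp}
\E\sum_vw(G,o,v)=\E\sum_vw(G,v,o)
\end{equation}
for every nonnegative, Borel, isomorphism-invariant $w$. Edge marks are treated in the same way.

We use three standard facts \cite{aldouslyons}. The component of a uniformly chosen vertex of a finite marked graph is unimodular. Unimodularity is preserved by weak limits. It is also preserved when marks are added by an isomorphism-equivariant kernel which does not depend on the root.

For finite graphs $G_n=(V_n,E_n)$, we write $G_n\to\mu$ if $|V_n|\to\infty$ and the component of a uniform vertex converges in law to $\mu$. A unimodular law $\mu$ is \emph{hyperfinite} if, for each $\epsilon>0$, there are an integer $k$ and a unimodular $(G,o,S)$ with the following properties: $(G,o)\sim\mu$; $S$ is a set of edges whose removal leaves components of at most $k$ vertices; and the expected number of edges of $S$ at $o$ is at most $\epsilon$. This is the notion of amenability suited to unimodular graphs. We will need the following result.

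\begin{theorem}[Schramm \cite{schramm}]\label{th:schramm}
Suppose $G_n\to\mu$ and $\mu$ is hyperfinite. For each $\epsilon>0$ there is $k$ such that every $G_n$ can be split into components of at most $k$ vertices by removing at most $\epsilon|V_n|$ edges.
\end{theorem}

\subsection{Construction of the game}
Let $\C=C([0,T];\R^d)$, with the supremum norm $\|\cdot\|$. A \emph{game} consists of a range $R\ge1$, a control space $A$, and, for each rooted graph $B$ of radius at most $R$, functions
\[
(b^B,f^B):[0,T]\times\C^B\times A\to\R^d\times\R,\qquad g^B:\C^B\to\R,
\]
which are invariant under isomorphisms of rooted graphs. On a given graph, $b_v(t,x,a)$ denotes $b^{B_R(v)}$ evaluated at the restriction of $x$ to $B_R(v)$, and similarly for $f_v$ and $g_v$. The following conditions are always in force.

\begin{AS}{\ }
\begin{enumerate}[(S.1)]
\item $A$ is a compact metric space.
\item $b$, $f$ and $g$ are bounded and Borel, and $b$ and $f$ are progressively measurable in $(t,x)$.
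\item $b$ and $f$ are continuous in $a$, uniformly in $(t,x)$.
\end{enumerate}
\end{AS}

To index processes by the vertices of a random graph, we \emph{number} them $0,1,2,\dots$, with $o=0$ and with distance to $o$ nondecreasing. Numbered graphs form a compact metric space, in which convergence means that each numbered ball around $o$ is eventually constant. All objects attached to an unused number are zero. Fix a countable dense set $\Phi\subset C(A)$ containing the constant $1$.

\begin{definition}\label{def:profile}
A \emph{profile} consists of a filtered probability space $(\Omega,\mathbb F,P)$, an $\F_0$-measurable numbered graph $(G,o)$, and, for each vertex $v$,
\begin{itemize}
\item a predictable process $\lambda^v$ with values in the probability measures on $A$;
\item continuous $\R^d$-valued martingales $M^v(\varphi)$, $\varphi\in\Phi$, started from zero;
\item a continuous adapted process $X^v$,
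\end{itemize}
such that
\begin{align}
\langle M^u(\varphi),M^v(\varphi')\rangle_t&=1_{\{u=v\}}I_d\int_0^t\int_A\varphi\varphi'\,d\lambda^v_s\,ds,\label{bracket}\\
X^v_t&=\int_0^t\int_Ab_v(s,X,a)\,\lambda^v_s(da)\,ds+M^v_t(1).\label{state}
\end{align}
\end{definition}

Filtrations are augmented whenever needed. Write $\Lambda^v(dt,da)=\lambda^v_t(da)dt$. This is a random element of the compact space $\V$ of measures on $[0,T]\times A$ with Lebesgue first marginal, which we equip with the bounded Lipschitz metric $d_\V$. By \eqref{bracket}, the $M^v(1)$ are independent Wiener processes. The It\^o isometry defines $\int Z\cdot dM^v$ for all predictable $Z=Z(t,\omega,a)$ with $\E\int|Z|^2d\Lambda^v<\infty$. Ordinary controls correspond to
\begin{equation}\label{strict}
\lambda^v_t=\delta_{\alpha^v_t},\qquad M^v_t(\varphi)=\int_0^t\varphi(\alpha^v_s)\,dW^v_s .
\end{equation}

The realized reward of player $v$ is
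\[
\xi^v=\int f_v(t,X,a)\,\Lambda^v(dt,da)+g_v(X).
\]
A \emph{deviation} of player $v$ is a predictable $A$-valued function $\beta(t,\omega,a)$, interpreted as the action used in place of $a$. Set
\[
b^\beta(t,a)=b_v(t,X,\beta(t,a))-b_v(t,X,a),
\]
and define $f^\beta$ likewise. Let $D^\beta$ be the stochastic exponential of $\int_0^\cdot\int_A b^\beta\cdot dM^v$. The \emph{regret} of player $v$ is
\begin{equation}\label{regret}
\epsilon_v=\sup_\beta\E\left[D^\beta_T\Big(\xi^v+\int f^\beta\,d\Lambda^v\Big)\right]-\E[\xi^v].
\end{equation}

\begin{definition}
The \emph{outcome} of a profile is the law of $(G,o,(X^v,\Lambda^v)_v)$ on $\G_*[\C\times\V]$. A profile is an \emph{equilibrium on $\mu$} if $(G,o)\sim\mu$, the graph marked by $(X^v,\Lambda^v,M^v)_v$ is unimodular, and $\epsilon_v=0$ for every $v$. The set of outcomes of equilibria on $\mu$ is denoted by $\mathrm{Eq}(\mu)$.
\end{definition}

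\subsection{Existence}
\begin{theorem}\label{th:existence}
If $G_n\to\mu$ for some sequence of finite graphs, then $\mathrm{Eq}(\mu)\ne\emptyset$.
\end{theorem}

\section{Approximate Nash equilibria on finite graphs}\label{se:finite}
Consider a finite graph with vertex set $V$. A \emph{closed-loop strategy} is a progressively measurable map $[0,T]\times\C^V\to A$. For a vector $\alpha=(\alpha^v)_{v\in V}$ of such strategies, Girsanov's theorem gives a unique law $P^\alpha$ on $\C^V$ solving \eqref{introSDE}. Let $J_v(\alpha)$ be the expectation \eqref{introJ} under $P^\alpha$, and let
\[
\epsilon_v(\alpha)=\sup_\beta J_v(\beta,\alpha^{-v})-J_v(\alpha),\qquad
\bar\epsilon(\alpha)=\frac1{|V|}\sum_{v\in V}\epsilon_v(\alpha),
\]
where $\beta$ ranges over closed-loop strategies. Under the identification \eqref{strict} we have $dP^{(\beta,\alpha^{-v})}/dP^\alpha=D^\beta_T$. Thus $\epsilon_v(\alpha)$ is the regret \eqref{regret} for the filtration of $X$.

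Choosing an independent uniform root at time zero, and numbering its component, turns $\alpha$ into a profile. Its outcome $\mathfrak m(\alpha)$ describes the play around a typical player. Given $G_n\to\mu$, a sequence of \emph{approximate Nash equilibria} is a sequence of strategy vectors $\alpha_n$ on $G_n$ with $\bar\epsilon(\alpha_n)\to0$.

\begin{theorem}\label{th:limit}
Suppose $G_n\to\mu$, and let $(\alpha_n)$ be approximate Nash equilibria. Then $(\mathfrak m(\alpha_n))$ is tight, and all of its limit points belong to $\mathrm{Eq}(\mu)$. Along a convergent subsequence, the average reward $|V_n|^{-1}\sum_vJ_v(\alpha_n)$ converges to the expected reward of the root in the limit.
\end{theorem}

The converse uses one more assumption, which concerns only the drift.

\begin{AL}
There is $L$ such that, for all $B,t,x,y,a$,
\[
|b^B(t,x,a)-b^B(t,y,a)|\le L\sum_{u\in B}\sup_{s\le t}|x^u_s-y^u_s|.
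\]
\end{AL}

\begin{theorem}\label{th:converse}
Suppose (L) holds, $G_n\to\mu$, and $\mu$ is hyperfinite. For each $\mathfrak m\in\mathrm{Eq}(\mu)$ there are approximate Nash equilibria $(\alpha_n)$ with $\mathfrak m(\alpha_n)\to\mathfrak m$.
\end{theorem}

\begin{theorem}\label{th:spurious}
Let $\mu$ be unimodular and not hyperfinite. There are $\rho>0$ and a game satisfying (S) and (L) such that:
\begin{enumerate}
\item some equilibrium on $\mu$ has $\E[\xi^o]\ge\rho/2$;
\item on every finite graph, every strategy vector has $|V|^{-1}\sum_vJ_v(\alpha)\le\rho/4$.
\end{enumerate}
\end{theorem}

Together, the three theorems give the following characterization.

\begin{corollary}\label{co:main}
Suppose $G_n\to\mu$. The following are equivalent:
\begin{enumerate}
\item For every game satisfying (S) and (L), the limits of outcomes of approximate Nash equilibria are exactly the elements of $\mathrm{Eq}(\mu)$.
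\item $\mu$ is hyperfinite.
\end{enumerate}
\end{corollary}

\section{Discussion of the assumptions and definitions}\label{se:discussion}
\subsection{The notion of equilibrium}
In \eqref{regret}, the controls of the other players are kept fixed as functions on $\Omega$, while the measure changes. Their laws therefore change, and this is how their reaction to a deviation is represented. In particular, the definition is not an open-loop one.

Profiles are more general than closed-loop strategies in two ways. First, the filtration may contain public signals, since players in a large graph can coordinate on distant states which the local limit does not see. Second, actions may alternate infinitely fast. The other players can then treat the increments of $X^v$ differently according to the action which $v$ was supposed to be using. This is why we record $M^v(\varphi)$ for all $\varphi$, and not only the total noise $M^v(1)$. The strategies produced by Theorem \ref{th:converse} use neither feature: they are pure functions of the state history.

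\subsection{Average regret}
Exact Nash equilibria, and $\epsilon_n$-Nash equilibria in the usual sense with $\epsilon_n\to0$, are covered by Theorem \ref{th:limit}. Theorem \ref{th:converse} gives vanishing regret to all but a vanishing fraction of the players. We make no claim about the remaining ones.

\subsection{Assumptions (S) and (L)}
The volatility is constant and nondegenerate, the data are bounded, and players interact through their states only. The horizon and the strength of the interaction are arbitrary. Assumption (L) is used only to compare two systems driven by the same noise in Section \ref{se:converseproof}. The rewards are merely measurable in every result.

\section{Applications revisited}\label{se:revisited}
Both models of Section \ref{se:applications} satisfy (S) and (L) with $R=1$. Hence Theorems \ref{th:existence} and \ref{th:limit} apply to them along every locally convergent sequence of graphs.

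For boxes or tori converging to $\mathbb Z^m$, the limit is hyperfinite, as a randomly shifted partition into cubes shows. In this case the limits of approximate Nash equilibria of either model are exactly the equilibria on $\mathbb Z^m$. In particular, they do not depend on the boundary conditions.

For $3$-regular graphs with diverging girth, the limit is the $3$-regular tree. Every finite set $S$ of its vertices has at least $|S|$ boundary edges, so \eqref{mtp} shows that it is not hyperfinite. The game on the tree contains all limit points, but for some games it contains more.

\section{Proofs of the existence and limit theorems}\label{se:limitproof}
The letter $C$ denotes constants depending only on the game and on $\Delta$, unless stated otherwise.

\subsection{A linear form of the Nash property}
Define
\[
\gamma_v(t,x,a,z)=\max_{a'\in A}\big[f_v(t,x,a')-f_v(t,x,a)+z\cdot(b_v(t,x,a')-b_v(t,x,a))\big].
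\]
This function is nonnegative, Lipschitz in $z$, and at most $C(1+|z|)$. Given a profile, let $\int Z^v\cdot dM^v$ be the orthogonal projection of $\xi^v$ onto the closed space of stochastic integrals against $M^v$. Then $\E\int|Z^v|^2d\Lambda^v\le C$, and
\begin{equation}\label{projection}
\E\Big[\xi^v\int H\cdot dM^v\Big]=\E\int H\cdot Z^v\,d\Lambda^v
\end{equation}
for every square integrable predictable $H$. We call $Z^v$ the \emph{integrand} of $\xi^v$. It is unchanged by conditioning on an event of $\F_0$. By Fubini's theorem, it is also unchanged when we take a product with an independent filtered space. Set
\[
\Gamma_v=\E\int\gamma_v(t,X,a,Z^v(t,a))\,\Lambda^v(dt,da).
\]
We use the same notation for a fixed player in a finite game.

\begin{lemma}\label{le:gap}
We have $\Gamma_v^2\le C\epsilon_v$ and $\epsilon_v^2\le C\Gamma_v$.
\end{lemma}
\begin{proof}
Since $b$ is bounded, each moment of $D^\beta_t$ and of $1/D^\beta_t$ is bounded uniformly in $t$ and $\beta$. Using $D^\beta_T=1+\int D^\beta b^\beta\cdot dM^v$ and \eqref{projection}, the gain from the deviation $\beta$ equals
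\[
\E\int D^\beta_t\,(f^\beta+Z^v\cdot b^\beta)\,d\Lambda^v .
\]
Abbreviate $\gamma=\gamma_v(t,X,a,Z^v(t,a))$, so that $\E\int\gamma^2d\Lambda^v\le C$. The gain is at most
\[
\E\int D^\beta\gamma\,d\Lambda^v\le\Gamma_v^{1/2}\Big(\E\int(D^\beta)^2\gamma\,d\Lambda^v\Big)^{1/2}\le C\Gamma_v^{1/2}.
\]
If $\beta$ is a measurable selection of maximizers in the definition of $\gamma$, then the gain equals $\E\int D^\beta\gamma\,d\Lambda^v$. Hence
\[
\Gamma_v^2\le\E\int D^\beta\gamma\,d\Lambda^v\cdot\E\int(D^\beta)^{-1}\gamma\,d\Lambda^v\le C\epsilon_v.\qedhere
\]
\end{proof}

Let $\Xi=(G,(X^v,\Lambda^v,(M^v(\varphi))_{\varphi\in\Phi})_{v\ge0})$, a random element of a Polish space with the product topology. A \emph{test} consists of a number $v$, times $s<t$ which are dyadic multiples of $T$, an action $a'$, a continuous $\chi:A\to[0,1]$, and a continuous $[0,1]$-valued function $\psi$ of $G$ and of the restriction of the processes in $\Xi$ to $[0,s]$. Regarding $a'$ as a constant deviation, the \emph{value} of the test is
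\begin{equation}\label{test}
\L=\E\left[\psi\left(\int_{(s,t]\times A}\chi f^{a'}d\Lambda^v+\xi^v\int_{(s,t]\times A}\chi b^{a'}\cdot dM^v\right)\right].
\end{equation}
By \eqref{projection},
\begin{equation}\label{test2}
\L=\E\int_{(s,t]\times A}\psi\chi\,(f^{a'}+Z^v\cdot b^{a'})\,d\Lambda^v\le\Gamma_v .
\end{equation}
The advantage of \eqref{test} is that it does not mention $Z^v$.

\subsection{Approximation of measurable data}
Call a function of $(t,x,a)$ \emph{elementary} if it is a finite sum of terms $1_{(s,s']}(t)\phi(x_{\cdot\wedge s})\varphi(a)$, with $\phi$ bounded and Lipschitz and $\varphi\in\Phi$.

\begin{lemma}\label{le:lusin}
Let $B$ be a finite set, and let $\eta>0$. Let $h$ be a bounded function on $[0,T]\times\C^B\times A$ which is progressively measurable in $(t,x)$ and continuous in $a$. Let $h_0$ be bounded and Borel on $\C^B$. There are an elementary $h'$ and a bounded Lipschitz $h_0'$ such that
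\[
\E\int_0^T\sup_a|h-h'|^2(t,Y,a)\,dt+\E|h_0-h_0'|^2(Y)\le\eta
\]
for every process $Y=(Y^u)_{u\in B}$ whose components are independent Wiener processes plus adapted drifts bounded by $\|b\|_\infty$, in a common filtration.
\end{lemma}
\begin{proof}
Let $\mathbb W$ be Wiener measure on $\C^B$. Girsanov's theorem and the Cauchy--Schwarz inequality give $\E[\phi(Y)]\le C_B\|\phi\|_{L^2(\mathbb W)}$ for all Borel $\phi\ge0$. Bounded Lipschitz functions are dense in $L^4(\mathbb W)$, and elementary functions are dense among the progressively measurable elements of $L^4(dt\times\mathbb W;C(A))$.
\end{proof}

We apply the lemma to the states in a ball, conditionally on the graph. Only finitely many numbered balls are possible around a given number $v$.

\begin{proposition}\label{pr:closed}
For any sequence of profiles, the laws of $\Xi$ are tight. Every limit point, equipped with its natural filtration, is a profile. Along the corresponding subsequence, $\E[\xi^o]$ and the value of each test converge to those of the limit. If every test satisfies $\limsup_n\L_n\le0$, then all regrets in the limit are zero.
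\end{proposition}
\begin{proof}
The numbered graphs and the measures $\Lambda^v$ lie in compact spaces. The brackets of $M^v(\varphi)$ and the processes $X^v-M^v(1)$ are uniformly Lipschitz in time. This gives tightness, and uniform bounds on all moments of $\|M^v(\varphi)\|$.

Pass to a convergent subsequence. In the limit, let $\F_s$ be generated by $G$ and by the processes up to time $s$. The martingale property and \eqref{bracket} can be tested against the continuous functions $\psi$ above, and so they hold in the limit by uniform integrability. Each $\Lambda^v$ is adapted, and therefore has a predictable disintegration $\lambda^v$. The process $X^v-M^v(1)$ is adapted and $\|b\|_\infty$-Lipschitz, so Lemma \ref{le:lusin} applies to the limit as well as to the sequence.

The integral of an elementary function against $\Lambda^v$ or $M^v$ is a continuous function of $\Xi$, with uniformly bounded moments. By Lemma \ref{le:lusin} and the It\^o isometry, each of
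\[
\int_{[0,t]\times A}b_v\,d\Lambda^v,\quad \xi^v,\quad \int_{(s,t]\times A}\chi f^{a'}d\Lambda^v,\quad \int_{(s,t]\times A}\chi b^{a'}\cdot dM^v
\]
is approximated in $L^2$ by continuous functions of $\Xi$ with bounded moments, uniformly over the sequence and the limit. It follows that \eqref{state} holds in the limit, and that $\E[\xi^o]$ and the values \eqref{test} converge.

Suppose finally that all tests have nonpositive value in the limit. Fix $v$ and $a'$. By \eqref{test2} and a monotone class argument, the signed measure
\[
(f^{a'}+Z^v\cdot b^{a'})\,d\Lambda^v\,dP
\]
is nonpositive on the product of the predictable $\sigma$-field and the Borel sets of $A$. Its density is therefore nonpositive almost everywhere. Letting $a'$ range over a countable dense set gives $\Gamma_v=0$, and Lemma \ref{le:gap} gives $\epsilon_v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:limit}}
The vertex numbered $v$ is within distance $v$ of the uniform root. Hence it equals any given vertex of $G_n$ with probability at most $N_v/|V_n|$. By \eqref{test2}, Lemma \ref{le:gap} and Jensen's inequality, each test at $v$ satisfies
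\[
\L_n\le CN_v\,\bar\epsilon(\alpha_n)^{1/2}\to0 .
\]
Apply Proposition \ref{pr:closed}. The map which forgets the numbering is continuous. Therefore the limiting marked graph is unimodular, its underlying graph has law $\mu$, and the outcomes converge along the subsequence. The average reward in the finite game is $\E[\xi^o]$, so it converges too. \qed

\subsection{Proof of Theorem \ref{th:existence}}
Fix a finite graph, and let $t_k=k\delta$ with $\delta=2^{-m}T$. In this proof, constants may depend on the graph but not on $\delta$. We construct strategies for which all tests with endpoints on the grid have value at most $C\sqrt\delta$.

Each player uses a constant action $\alpha^v_k$ on $I_k=(t_k,t_{k+1}]$, depending on the path up to time $t_k$. These actions are defined by backward induction. Suppose that the actions after $t_{k+1}$ are known. Let $Y^v_{k+1}$ be the resulting conditional expectation of the terminal reward of $v$ plus the running reward after $t_{k+1}$, given the path up to $t_{k+1}$. Let $\E^0_k$ denote conditional expectation at time $t_k$ under Wiener measure. Choose $\alpha^v_k$ to be a measurable maximizer of the continuous function
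\[
a\mapsto\E^0_k\left[\int_{I_k}f_v(t,X,a)\,dt+Y^v_{k+1}\int_{I_k}b_v(t,X,a)\cdot dX^v_t\right].
\]

Let $\E_k$ denote conditional expectation at time $t_k$ under the resulting law $P^\alpha$. Fix $v$ and $a'$, and let $U_k=Y^v_{k+1}-\E_kY^v_{k+1}$. Since $U_k$ differs from the martingale increment $\E_{k+1}\xi^v-\E_k\xi^v$ by at most $C\delta$, we have $\sum_k\E[U_k^2]\le C$. Since $X^v$ is a martingale under Wiener measure, the choice of $\alpha^v_k$ gives
\begin{equation}\label{euler1}
\E^0_k\left[\int_{I_k}f^{a'}dt+U_k\int_{I_k}b^{a'}\cdot dX^v\right]\le0 .
\end{equation}
The running reward on $I_k$ is $O(\delta)$, so
\begin{equation}\label{euler2}
\E_k\left[\xi^v\int_{I_k}b^{a'}\cdot dW^v\right]=\E_k\left[U_k\int_{I_k}b^{a'}\cdot dW^v\right]+O(\delta^{3/2}).
\end{equation}
Let $Q_k$ be the conditional density of Wiener measure with respect to $P^\alpha$ over the interval $I_k$. Then $\E_k|Q_k-1|^4\le C\delta^2$, and so
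\[
\E_k\left|\int_{I_k}b^{a'}\cdot dW^v-Q_k\int_{I_k}b^{a'}\cdot dX^v\right|^2\le C\delta^2 .
\]
Combining this with \eqref{euler1} and \eqref{euler2},
\[
\E_k\left[\int_{I_k}f^{a'}dt+\xi^v\int_{I_k}b^{a'}\cdot dW^v\right]\le C\delta^{3/2}+C\delta\,(\E_kU_k^2)^{1/2}.
\]
In a test, $\psi\chi(\alpha^v_k)$ is known at time $t_k$ whenever $I_k\subset(s,t]$. Summing over $k$ and using the Cauchy--Schwarz inequality gives $\L\le C\sqrt\delta$.

Carry out this construction on $G_n$, with $\delta_n\to0$ so small that the bound is at most $1/n$. Proposition \ref{pr:closed} yields an equilibrium on $\mu$, as in the proof of Theorem \ref{th:limit}. \qed

\section{Proof of the converse for hyperfinite graphs}\label{se:converseproof}
We cut $G_n$ into small clusters and let each cluster imitate an independent copy of the given equilibrium. The first task is to replace relaxed controls by ordinary ones without damaging incentives.

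\subsection{A chattering lemma}
\begin{lemma}\label{le:chatter}
Consider a profile and a fixed finite set $I$ of vertices with $\Gamma_v=0$ for $v\in I$. Let $\eta>0$. For every sufficiently fine dyadic grid $(t_k)$, an extension of the probability space carries a filtration $\widetilde{\mathbb F}$, independent $\widetilde{\mathbb F}$-Wiener processes $(W^v)_{v\in I}$, and $A$-valued processes $(\alpha^v)_{v\in I}$ with the following properties.
\begin{enumerate}[(i)]
\item The restriction of $\alpha^v$ to $(t_k,t_{k+1}]$ is $\widetilde\F_{t_k}$-measurable, takes finitely many values, and is deterministic for $k=0$.
\item Each of the following has expectation at most $\eta$:
\begin{gather*}
\Big\|X^v-\int_0^\cdot b_v(t,X,\alpha^v_t)dt-W^v\Big\|,\qquad d_\V\big(\delta_{\alpha^v_t}(da)dt,\Lambda^v\big),\\
\Big|\int_0^Tf_v(t,X,\alpha^v_t)dt-\int f_v\,d\Lambda^v\Big| .
\end{gather*}
\item If $\widetilde Z^v$ is the integrand of $\xi^v$ against $W^v$ in $\widetilde{\mathbb F}$, then
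\[
\E\int_0^T\gamma_v(t,X,\alpha^v_t,\widetilde Z^v_t)\,dt\le\eta .
\]
\end{enumerate}
\end{lemma}

Here $X$ and $\xi^v$ are those of the original profile. We do not claim that $X$ is adapted to $\widetilde{\mathbb F}$.

\begin{proof}
Let $\kappa>0$. We obtain all of the bounds with $C\kappa$ in place of $\eta$.

\emph{Step 1: finitely many actions.} By (S.3), there is a Borel partition $A_1,\dots,A_m$ of $A$ into sets of diameter at most $\kappa$, on each of which $b$ and $f$ oscillate by at most $\kappa$. Fix $a_j\in A_j$, and let $p^{v,j}_t=\lambda^v_t(A_j)$. After taking a product with an independent Wiener space, there are independent $\mathbb F$-Wiener processes $B^{v,j}$ with
\[
M^v_t(1_{A_j})=\int_0^t(p^{v,j}_s)^{1/2}\,dB^{v,j}_s .
\]
Write
\[
\xi^v=\sum_{u\in I}\sum_j\int_0^T\zeta^{v,u,j}\cdot dB^{u,j}+N^v,
\]
where $N^v$ is orthogonal to all $\mathbb F$-stochastic integrals against the $B^{u,j}$. By \eqref{projection}, $(p^{v,j})^{1/2}\zeta^{v,v,j}=\int_{A_j}Z^vd\lambda^v$. For $p\in[0,1]$ and $\zeta\in\R^d$, define
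\[
\Theta^{v,j}_t(p,\zeta)=\max_{a'}\big[p\,f^{a'}(t,a_j)+p^{1/2}\zeta\cdot b^{a'}(t,a_j)\big].
\]
For $p>0$ this equals $p\,\gamma_v(t,X,a_j,p^{-1/2}\zeta)$. We have
\begin{align*}
\Theta^{v,j}_t(p^{v,j},\zeta^{v,v,j})&\le\int_{A_j}\gamma_v(t,X,a_j,Z^v(t,a))\,\lambda^v_t(da)\\
&\le\int_{A_j}\big[\gamma_v(t,X,a,Z^v(t,a))+\kappa(1+|Z^v(t,a)|)\big]\lambda^v_t(da).
\end{align*}
Since $\Gamma_v=0$, it follows that
\begin{equation}\label{theta}
\E\int_0^T\sum_j\Theta^{v,j}_t(p^{v,j},\zeta^{v,v,j})\,dt\le C\kappa .
\end{equation}

\emph{Step 2: step processes.} Approximate $p$ and $\zeta$ in $L^2(dt\times P)$ by bounded predictable step processes $\bar p$ and $\bar\zeta$ on a dyadic grid. Take $(\bar p^{v,j})_j$ to be a strictly positive probability vector with finitely many possible values, deterministic on the first interval. Make the approximation so close that \eqref{theta} holds for $(\bar p,\bar\zeta)$ with $C$ increased by one, and that
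\[
\sum_j\big\|(\bar p^{v,j})^{1/2}-(p^{v,j})^{1/2}\big\|_{L^2}+\sum_{u,j}\|\bar\zeta^{v,u,j}-\zeta^{v,u,j}\|_{L^2}\le\kappa .
\]

\emph{Step 3: alternation.} Let $t_k=k\delta$ be a finer dyadic grid. For each $v$, divide $(t_k,t_{k+1}]$ into consecutive intervals of lengths $\bar p^{v,j}\delta$, and let $\alpha^v=a_j$ on the $j$th one. Define $W^v$ by concatenation, its increment over the first $s$ units of time of the $j$th interval being
\[
(\bar p^{v,j})^{1/2}\big(B^{v,j}_{t_k+s/\bar p^{v,j}}-B^{v,j}_{t_k}\big).
\]
Given $\F_{t_k}$, the increments of $(W^v)_{v\in I}$ on $[t_k,t_{k+1}]$ are those of independent Wiener processes, and they are $\F_{t_{k+1}}$-measurable. Hence the $W^v$ are independent Wiener processes for
\[
\widetilde\F_t=\F_{t_k}\vee\sigma(W^u_s:u\in I,\ s\le t),\quad t_k\le t<t_{k+1},\qquad\widetilde\F_T=\F_T .
\]
Property (i) is clear.

As $\delta\to0$, for each $\omega$, the function $1_{\{\alpha^v_t=a_j\}}$ converges weakly$^*$ in $L^\infty[0,T]$ to $\bar p^{v,j}_t$. Moreover, $W^v$ agrees at the grid points with the Wiener process $\sum_j\int(\bar p^{v,j})^{1/2}dB^{v,j}$. By Doob's inequality, the expected uniform distance from the latter to $M^v(1)$ is at most $C\kappa$. These facts, \eqref{state} and bounded convergence give (ii) for small $\delta$.

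To prove (iii), consider an $\widetilde{\mathbb F}$-stochastic integral against $W^v$ over $(t_k,t_{k+1}]$. It has conditional mean zero given $\F_{t_k}$. It is measurable with respect to $\F_{t_k}$ and the increments of the $B^{u,j}$ on that interval. By martingale representation, it is a sum of $\mathbb F$-stochastic integrals against the $B^{u,j}$, and so it is orthogonal to $N^v$. Also,
\[
\int_0^T\bar\zeta^{v,u,j}\cdot dB^{u,j}=\int_0^T1_{\{\alpha^u=a_j\}}(\bar p^{u,j})^{-1/2}\bar\zeta^{v,u,j}\cdot dW^u .
\]
Therefore $\widetilde Z^v$ is within $\kappa$ in $L^2(dt\times P)$ of
\[
\bar Z^v=\sum_j1_{\{\alpha^v=a_j\}}(\bar p^{v,j})^{-1/2}\bar\zeta^{v,v,j}.
\]
By weak$^*$ convergence and bounded convergence,
\[
\lim_{\delta\to0}\E\int_0^T\gamma_v(t,X,\alpha^v_t,\bar Z^v_t)\,dt=\E\int_0^T\sum_j\Theta^{v,j}_t(\bar p^{v,j},\bar\zeta^{v,v,j})\,dt\le C\kappa .
\]
Since $\gamma_v$ is Lipschitz in $z$, this proves (iii).
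\end{proof}

\subsection{Proof of Theorem \ref{th:converse}}
Fix an equilibrium with outcome $\mathfrak m$, and write $Y=(X^v,\Lambda^v)_v$ for its marks. Weak convergence on $\G_*[\C\times\V]$ is determined by countably many bounded functions, each depending on a finite ball around the root and Lipschitz in the marks. Fix finitely many such functions $\Psi$, bounded by one and with radius at most $R'$, where $R'\ge R$. Fix $\epsilon>0$. By Lemma \ref{le:gap} and a diagonal argument, it suffices to construct, for all large $n$, strategies $\alpha$ on $G_n$ with
\begin{equation}\label{goal}
\frac1{|V_n|}\sum_v\Gamma_v(\alpha)\le C\epsilon,\qquad\Big|\int\Psi\,d\mathfrak m(\alpha)-\int\Psi\,d\mathfrak m\Big|\le C\epsilon .
\end{equation}
The construction uses a large integer $j$ and a small $\eta>0$. Their choice, made in Steps 3 and 4, depends only on $\epsilon$, the game and the functions $\Psi$.

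\emph{Step 1: clusters.} By Theorem \ref{th:schramm}, there is $K$ such that each $G_n$ splits into connected clusters of at most $K$ vertices, with $B_{jR+R'}(v)$ contained in the cluster of $v$ for all but $\epsilon|V_n|$ vertices $v$.

For each $\Psi$, let $F(G,o)$ be the conditional expectation of $\Psi(G,o,Y)$ given the isomorphism class of $(G,o)$. Choose $l\ge R'$ and functions $F_l$ of the $l$-ball, bounded by one, with $N_K\E|F-F_l|\le\epsilon$. Let $r=K+l$.

For each isomorphism type $B$ of $r$-ball with positive $\mu$-probability, condition the equilibrium on $\{B_r(o)\cong B\}$. At time zero choose a uniformly random isomorphism $\iota:B\to B_r(o)$, and use it to name the vertices of $B_r(o)$. Denote expectation on this space by $\E_B$. We still have $\Gamma_v=0$ for $v\in B$. Apply Lemma \ref{le:chatter} with $I=B$, using one grid $(t_k)$ for all of the finitely many types.

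Fix a vertex $*$ of $G_n$, and a base vertex in each cluster. Call a cluster \emph{good} if it does not contain $*$ and the $r$-ball in $G_n$ around its base vertex has a type $B$ of positive $\mu$-probability. Only $o(|V_n|)$ vertices lie in the other clusters. Identify each good cluster with a subset of its $B$, and give it an independent copy of the corresponding space.

Each vertex $v$ of a good cluster now has a control $\alpha^v$ and a Wiener process $W^v$. It also has the objects $X^v,\Lambda^v,\xi^v,\widetilde Z^v$ of the vertex $\iota v$ in that copy. The $l$-balls around $v$ and $\iota v$ are isomorphic. Give every other vertex a constant control and, except for $*$, an independent Wiener process. Call $v$ \emph{deep} if $B_{jR+R'}(v)$ is contained in a good cluster. For large $n$, all but $2\epsilon|V_n|$ vertices are deep.

\emph{Step 2: removing the public signals.} We encode them in the noise of player $*$. Let $\mathbb H=(\mathcal H_t)$ be the product of the filtrations above, enlarged at time zero by independent uniform variables $\vartheta_1,\vartheta_2,\dots$ and by the whole path of an independent Wiener process $B^*$. Let $W^{-*}=(W^v)_{v\ne*}$. Let $S_k$ record all of the controls on $(t_k,t_{k+1}]$. It takes finitely many values, which we order, and $S_0$ is deterministic. For $k\ge1$, define recursively
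\begin{gather*}
\mathcal K_k=\sigma(U_1,\dots,U_{k-1},\,W^{-*}_s:s\le t_k),\\
U_k=\big[P(S_k<\sigma\,|\,\mathcal K_k)+\vartheta_kP(S_k=\sigma\,|\,\mathcal K_k)\big]_{\sigma=S_k}.
\end{gather*}
Then $U_k$ is uniform and independent of $\mathcal K_k$, and $S_k$ is almost surely measurable with respect to $\mathcal K_k\vee\sigma(U_k)$. Since $U_k$ is $\mathcal H_{t_k}$-measurable, later increments of $W^{-*}$ are independent of it and of $\mathcal K_k$, jointly. Thus $W^{-*},B^*,U_1,U_2,\dots$ are independent.

Call the intervals $(t_k-\delta',t_k]$, $k\ge1$, \emph{windows}, where $\delta'$ is smaller than the mesh and the windows have total length at most $\eta$. Outside the windows, let $W^*$ have the increments of $B^*$. In the $k$th window, let its increments form a Brownian path which is an almost surely invertible Borel function of $U_k$. Then $W=(W^v)_{v\in V_n}$ is a Wiener process, each $S_k$ is $\F^W_{t_k}$-measurable, and
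\begin{equation}\label{inclusion}
\F^W_t\subset\mathcal H_t\quad\text{for $t$ outside the windows.}
\end{equation}

By (L), the system \eqref{introSDE} with these controls has a unique strong solution $\widehat X$. Proceeding one grid interval at a time, we recover $W$, and then the next $S_k$, from the past of $\widehat X$. Hence the controls are closed-loop strategies, and $\widehat X$ generates the filtration of $W$.

\emph{Step 3: comparison of states.} For $v$ in a good cluster, let $e_v(t)=\E\sup_{s\le t}|\widehat X^v_s-X^v_s|$. Then $e_v\le C$. If $B_R(v)$ is contained in the cluster, then (L) and Lemma \ref{le:chatter}(ii) give
\[
e_v(t)\le\eta+L\int_0^t\sum_{u\in B_R(v)}e_u(s)\,ds .
\]
Iterating $j$ times, we find that for $v$ deep and $u\in B_{R'}(v)$,
\[
e_u(T)\le\eta e^{LN_RT}+C(LN_RT)^j/j! .
\]
Lemma \ref{le:lusin} applies to both $X$ and $\widehat X$ on $B_R(v)$, each in its own filtration, and the approximations it provides are Lipschitz in $x$. Let $\widehat\xi^v$ be the realized reward in the finite game. Using Lemma \ref{le:chatter}(ii) again, we may choose $j$ and $\eta$ so that, for every deep $v$,
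\begin{gather}
\E|\widehat\xi^v-\xi^v|^2+\E\int_0^T\sup_a\big|(b_v,f_v)(t,\widehat X,a)-(b_v,f_v)(t,X,a)\big|^2dt\le\epsilon^2,\label{close1}\\
\E\big|\Psi(G_n,v,\widehat Y)-\Psi(G,\iota v,Y)\big|\le\epsilon,\label{close2}
\end{gather}
where $\widehat Y=(\widehat X^u,\delta_{\alpha^u_t}(da)dt)_u$.

\emph{Step 4: incentives.} Let $v$ be deep. By measurable selection and \eqref{projection}, there is an $\mathbb F^W$-predictable control $\beta$ with
\[
\Gamma_v(\alpha)=\E\left[\int_0^T\widehat f^\beta dt+\widehat\xi^v\int_0^T\widehat b^\beta\cdot dW^v\right],
\]
where $\widehat b^\beta_t=b_v(t,\widehat X,\beta_t)-b_v(t,\widehat X,\alpha^v_t)$, and similarly for $\widehat f^\beta$. Replace $\beta$ by $\alpha^v$ in the windows. This changes the right side by at most $C\sqrt\eta$. By \eqref{inclusion}, the integrand $\widehat b^\beta$ is now $\mathbb H$-predictable. Next replace $\widehat\xi^v$ by $\xi^v$, at a cost of at most $C\epsilon$. By independence, $\widetilde Z^v$ is the integrand of $\xi^v$ against $W^v$ in $\mathbb H$. Hence
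\[
\Gamma_v(\alpha)\le C\sqrt\eta+C\epsilon+\E\int_0^T\gamma_v(t,\widehat X,\alpha^v_t,\widetilde Z^v_t)\,dt .
\]
By \eqref{close1}, replacing $\widehat X$ by $X$ in the last term costs at most $C\epsilon$. Lemma \ref{le:chatter}(iii) then gives $\Gamma_v(\alpha)\le C\epsilon$, provided $\eta\le\epsilon^2\le1$. Since $\Gamma_v\le C$ for every vertex, the first part of \eqref{goal} follows.

\emph{Step 5: the outcome.} Fix a type $B$ and $v\in B$. Let $w(G,o,u)$ be the fraction of isomorphisms $B\to B_r(o)$ which map $v$ to $u$, and zero if there are none. Two applications of \eqref{mtp} give
\[
\E\sum_uw(G,o,u)\Psi(G,u,Y)=\E\Big[F(G,o)\sum_uw(G,u,o)\Big]=\E\sum_uw(G,o,u)F(G,u).
\]
That is, $\E_B\Psi(G,\iota v,Y)=\E_BF(G,\iota v)$. For $v$ in a good cluster, $F_l(G,\iota v)=F_l(G_n,v)$. Summing over a good cluster $Q$ of type $B$,
\[
\sum_{v\in Q}\big|\E_B\Psi(G,\iota v,Y)-F_l(G_n,v)\big|\le\E_B\sum_{u\in B_K(o)}|F-F_l|(G,u).
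\]
The number of good clusters of type $B$ is at most $(\mu(B_r(o)\cong B)+o(1))|V_n|$. By \eqref{mtp}, the sum over all good clusters is therefore at most
\[
\big(N_K\E|F-F_l|+o(1)\big)|V_n|\le(\epsilon+o(1))|V_n| .
\]
Finally, $|V_n|^{-1}\sum_vF_l(G_n,v)\to\E F_l$, which is within $\epsilon$ of $\int\Psi\,d\mathfrak m$. With \eqref{close2}, this proves the second part of \eqref{goal}. \qed

\section{Proof of the failure of the converse}\label{se:spuriousproof}
\subsection{An expanding subset}
The next lemma goes back to Benjamini, Lyons and Schramm \cite{bls}; see also \cite{aldouslyons}. We prove the version that we need.

\begin{lemma}\label{le:expand}
If $\mu$ is unimodular and not hyperfinite, there are $\epsilon>0$ and a unimodular $(G,o,D)$, with $(G,o)\sim\mu$ and $D$ a set of vertices, such that $P(o\in D)>0$ and every finite $S\subset D$ is joined to $D\setminus S$ by at least $\epsilon|S|$ edges.
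\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and a sequence $(k_i)$ containing each positive integer infinitely often. Let $D_0$ be the set of all vertices. At step $i$, call a connected set $S\subset D_i$ \emph{thin} if $|S|\le k_i$ and fewer than $\epsilon|S|$ edges join it to $D_i\setminus S$. Give the thin sets independent uniform labels. Obtain $D_{i+1}$ by deleting each thin set whose label exceeds those of all other thin sets meeting it. Let $D=\bigcap_iD_i$. The construction is equivariant and does not use the root, so it preserves unimodularity.

Suppose that a finite connected $S\subset D$ violates the inequality. Then $S$ is thin at all large steps with $k_i=|S|$. At each such step it is deleted with conditional probability bounded below, so this event has probability zero. Since edge boundaries add over connected components, the inequality holds for all finite $S\subset D$.

Suppose $P(o\in D)=0$. By \eqref{mtp}, $D$ is empty almost surely, and the deleted sets partition the vertices. Charge each edge between two of them to the one deleted first, or to both in case of a tie. Each set $S$ is charged fewer than $\epsilon|S|$ edges. By \eqref{mtp}, the expected number of these edges at $o$ is at most $2\epsilon$. Remove in addition all edges in sets of more than $k$ vertices. For large $k$, the expected number of removed edges at $o$ is at most $3\epsilon$. As $\mu$ is not hyperfinite, this cannot happen for every $\epsilon$.
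\end{proof}

\subsection{Proof of Theorem \ref{th:spurious}}
Take $\epsilon$ and $D$ from Lemma \ref{le:expand}, and let $\rho=P(o\in D)$. Fix an integer $k\ge16/\rho$, and then $R$ with $(1+\epsilon/\Delta)^R\ge k+2$. Write $B_R(S)=\bigcup_{v\in S}B_R(v)$. Applying the lemma $R$ times gives
\begin{equation}\label{expansion}
|B_R(S)\setminus S|\ge(k+1)|S|\quad\text{for all finite }S\subset D .
\end{equation}
Let $q$ be a prime with $q\ge16/\rho$ and $q\ge5N_{2R}^2$, and let $\Zq$ be the field with $q$ elements.

\emph{The game.} Let $d=1$, $T=2$, $A=\{0,\dots,q-1\}$, $f=0$, and $b(t,x,a)=Ka1_{\{t>1\}}$, where $K$ is chosen below. The variables $X^v_1$ are independent standard Gaussians under any strategies. By a fixed Borel map, read from $X^v_1$ three independent uniform objects: a \emph{tag} in $[0,1]$, a \emph{message} $m_v\in\Zq^k$, and a list of $N_R$ vectors in $\Zq^k$. If $u$ has the $i$th smallest tag in $B_R(v)\setminus\{v\}$, let $c_{vu}$ be the $i$th vector in the list of $v$. Set $c_{vu}=0$ for all other $u$. Given the graph, the messages and the vectors $c_{vu}$, $u\in B_R(v)\setminus\{v\}$, are independent and uniform.

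The \emph{announcement} $y_u\in\Zq$ of player $u$ is the nearest integer to $(X^u_2-X^u_1)/K$, modulo $q$. Let $g_v=1$ if the tags in $B_R(v)$ are distinct and
\begin{equation}\label{code}
\sum_uc_{vu}\,y_u=m_v,
\end{equation}
and $g_v=0$ otherwise. Assumptions (S) and (L) hold. Choose $K$ so that $N_R$ independent standard Gaussians all lie in $(-K/2,K/2)$ with probability at least $2/3$.

\emph{Finite graphs.} Suppose that there are $n$ vertices, and condition on the $c_{vu}$. For a fixed $y\in\Zq^n$, the equations \eqref{code} hold independently, each with probability $q^{-k}$. The probability that some $y$ satisfies at least $3n/k$ of them is therefore at most
\[
q^n\,2^n\,q^{-3n}\le1/q .
\]
Whatever the strategies, the average reward is at most $3/k+1/q\le\rho/4$. This proves (2).

\emph{The limit graph.} Attach to $(G,o,D)$ independent Wiener processes, which define the $m_v$ and $c_{vu}$. A \emph{relation} is a nonzero, finitely supported family $(\ell_v)_{v\in D}$ of vectors in $\Zq^k$ with
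\[
\sum_v\ell_v\cdot c_{vu}=0\quad\text{for every }u .
\]
Say that two vertices are linked if their distance is at most $2R$. The restriction of a relation to a linked component of its support is again a relation.

Fix a family with support $S\subset D$ of size $s$. The sums $\sum_v\ell_v\cdot c_{vu}$, for $u\in B_R(S)\setminus S$, are independent and uniform. By \eqref{expansion}, the family is a relation with probability at most $q^{-(k+1)s}$. There are at most $q^{ks}$ families with support $S$, and at most $N_{2R}^{2s}$ sets of size $s$ which contain $o$ and are connected by links. Let $D'$ be the set of vertices of $D$ which belong to the support of no relation. Then
\[
P(o\in D\setminus D')\le\rho\sum_{s\ge1}\big(N_{2R}^2/q\big)^s\le\rho/4 .
\]

The scalar equations in \eqref{code} with $v\in D'$ are linearly independent, so every finite subsystem is solvable. By compactness, the solutions of the full system form a nonempty coset of a closed subgroup of $\Zq^{V(G)}$. Sample $y^*$ from the Haar measure on this coset, independently of the increments of the Wiener processes after time one. This rule is equivariant and does not use the root.

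Let the filtration contain $(G,o,D)$ from time zero, the Wiener processes as they evolve, and $y^*$ from time one. Let player $v$ use the action $0$ up to time one and $y^*_v$ afterwards. This defines a unimodular profile. With probability at least $2/3$ given $\F_1$, all announcements in $B_R(o)$ agree with $y^*$. Hence
\[
\E[\xi^o]\ge\tfrac23P(o\in D')\ge\rho/2 .
\]
A deviation by $v$ leaves the measure on $\F_1$ unchanged, and the $W^u$, $u\ne v$, remain independent Wiener processes under it. The reward of $v$ depends only on $\F_1$ and on these processes. Thus no deviation changes its expectation, and the profile is an equilibrium. This proves (1). \qed

\section{Conclusions}
Closed-loop games on sparse graphs have a general limit theory. Equilibria exist on every local limit of finite graphs, and they contain all limit points of approximate Nash equilibria, with no structural condition on the interaction. For Lipschitz drifts, this description is exact for all games precisely when the limit is hyperfinite. Two questions are not settled here. We do not identify which equilibria are limits along a given sequence that is not hyperfinite, such as random regular graphs. Also, the players in the equilibrium of Theorem \ref{th:spurious} are indifferent among their actions, and we do not know whether strict incentives can be arranged on every such graph.

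\end{document}
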